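\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{theorem*}{Main result}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VR}{\mathbf{VR}}
\newcommand{\cech}{\mathbf{\check{C}}}
\newcommand{\incl}{\hookrightarrow}

\begin{document}
\title{The Vietoris--Rips complexes of a circle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vietoris--Rips complex of a metric space at scale $r$ records which finite subsets have diameter less than $r$. Adamaszek and Adams proved that for the circle these complexes run through the homotopy types $S^1,S^3,S^5,\ldots$ as $r$ grows, that the \v{C}ech complexes do the same, and that at the transition scales the closed versions of both are wedges of continuum many even-dimensional spheres. We give a short proof of all these statements. Cut the circle into $2l+3$ equal arcs and send each point to the arc containing it. At the scales belonging to $S^{2l+1}$ this is a simplicial map from the Vietoris--Rips complex to the boundary of a simplex, and the preimage of every face is contractible. For \v{C}ech complexes the simplex is replaced by a product of two simplices. The same maps account for the inclusions between scales and for the wedges of spheres.
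\end{abstract}
\maketitle

\section{Introduction}

A metric space $X$ and a scale $r$ determine the \emph{Vietoris--Rips complex} $\VR_<(X;r)$, in which finitely many points span a face when all their mutual distances are below $r$. The \emph{\v{C}ech complex} $\cech_<(X;r)$ is the nerve of the open $r$-balls centered at the points of $X$, taken in an ambient space which for us is always the circle. Non-strict inequalities give the closed variants $\VR_\leq$ and $\cech_\leq$.

At small scales the Vietoris--Rips complex of a closed Riemannian manifold has the homotopy type of the manifold, by a theorem of Hausmann \cite{Hausmann}. Persistent homology involves all scales, and here the basic example is the circle, whose complexes were determined by Adamaszek and Adams \cite{AA}. Their proof starts from the homotopy types for finitely many evenly spaced points, which had been computed by a double-suspension recursion \cite{Adamaszek,AAFPP}. It passes to all finite subsets with the theory of cyclic graphs and winding fractions, controls the inclusion maps with Mayer--Vietoris sequences, and takes a homotopy colimit. The transition scales require a classification of cross-polytopal homology classes, and the \v{C}ech complexes a further transformation.

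Parts of the theorem can be reached in other ways. Katz's work on Kuratowski neighborhoods \cite{Katz}, combined with \cite{LMO}, yields the $3$-sphere. Moy \cite{Moy} finds the homotopy types of the metric thickenings of the circle by collapsing them to CW complexes, and Gillespie \cite{Gillespie} shows that open thickenings and open complexes are weakly equivalent. This route does not see the wedges of spheres. A deformation theorem of M\'emoli and Wang \cite{MW} shows that $\VR_<(S^1;r)$ does not change between transition scales, but does not identify its homotopy type.

In this paper we prove the whole theorem directly. Give the circle circumference $1$, let $\frac{l}{2l+1}<r<\frac{l+1}{2l+3}$, and cut the circle into $2l+3$ equal arcs. The proof for Vietoris--Rips complexes has three steps.
\begin{enumerate}
\item No face meets all the arcs, because $r$ is below the diameter of the regular $(2l+3)$-gon.
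\item Some face meets all the arcs but any given one, because $r$ is above the diameter of the regular $(2l+1)$-gon.
\item The subcomplex spanned by a proper subfamily of the arcs is contractible, because its vertices can be pushed, one at a time, towards such a face.
\end{enumerate}
Quillen's fiber lemma then identifies the complex with the boundary of the simplex on $2l+3$ vertices, which is $S^{2l+1}$. At $r=\frac{l+1}{2l+3}$ the only exceptions to (1) are the regular $(2l+3)$-gons, and each of them fills in this sphere once. The argument treats $<$ and $\leq$ together and carries over to \v{C}ech complexes. It needs no induction on $l$, no homology, and no earlier result about complexes on the circle.

The general tools are not new. Dominated vertices are central to \cite{AAFPP,AA}, and both papers use Quillen's lemma to compare \v{C}ech and Vietoris--Rips complexes. The rigidity of regular polygons (Lemma~\ref{lem:full}) is a relative of \cite[Lemma~8.2]{AA}. Moving the farthest vertex towards a base point is the idea of Rips's contractibility theorem for hyperbolic groups \cite{Gromov}; here each arc has its own base point. Lemma~\ref{lem:dowker} is a standard form of Dowker's theorem \cite{Dowker}. Our contribution is the observation that a partition into the right number of equal arcs has contractible fibers.

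Here is the statement to be proved. It contains the main result of \cite{AA}, that is, Theorems~7.4, 7.6, 9.7 and~9.8 of that paper.

\begin{theorem*}[Theorems~\ref{thm:vr} and~\ref{thm:cech}]
Let $X$ be dense in $S^1$, for instance $X=S^1$, and let $l\geq 0$ be an integer. Then
\begin{align*}
\VR_<(X;r)&\simeq S^{2l+1}\quad\text{if}\quad \tfrac{l}{2l+1}<r\leq\tfrac{l+1}{2l+3},\\
\VR_\leq(X;r)&\simeq S^{2l+1}\quad\text{if}\quad \tfrac{l}{2l+1}<r<\tfrac{l+1}{2l+3},\\
\cech_<(X;r)&\simeq S^{2l+1}\quad\text{if}\quad \tfrac{l}{2(l+1)}<r\leq\tfrac{l+1}{2(l+2)},\\
\cech_\leq(X;r)&\simeq S^{2l+1}\quad\text{if}\quad \tfrac{l}{2(l+1)}<r<\tfrac{l+1}{2(l+2)}.
\end{align*}
In each line, the inclusion between any two scales of the given range is a homotopy equivalence. At the transition scales, with $\mathfrak{c}=|\RR|$,
$$\VR_\leq\big(S^1;\tfrac{l}{2l+1}\big)\ \simeq\ \bigvee^{\mathfrak{c}}S^{2l}\ \simeq\ \cech_\leq\big(S^1;\tfrac{l}{2(l+1)}\big).$$
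\end{theorem*}

\subsection*{Contents of the paper}
Section~\ref{sect:prelim} fixes notation and collects the general topology we need. Section~\ref{sect:arcs} contains the elementary geometry behind the three steps. We apply it to Vietoris--Rips complexes in Section~\ref{sect:vr} and to \v{C}ech complexes in Section~\ref{sect:cech}.

\section{Preliminaries}
\label{sect:prelim}

Background on the following material can be found in \cite{Bjorner,Hatcher}.

\subsection*{Complexes and posets}
We regard a simplicial complex or a convex polytope as the poset of its nonempty faces. Topological statements about a poset, finite or infinite, refer to its order complex. We use three standard facts.
\begin{itemize}
\item[(F1)] Deleting a vertex whose link is a cone preserves the homotopy type of a simplicial complex.
\item[(F2)] A complex is contractible if each of its finite subcomplexes lies in a contractible subcomplex. This follows from compactness of spheres and Whitehead's theorem.
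\item[(F3)] Order-preserving maps $f,g$ with $f(p)\leq g(p)$ for all $p$ are homotopic \cite[1.3]{Quillen}.
\end{itemize}
We also use Quillen's fiber lemma.

\begin{theorem}[{\cite[Proposition~1.6]{Quillen}}]
\label{thm:quillen}
An order-preserving map of posets $f\colon P\to Q$ is a homotopy equivalence if $f^{-1}(Q_{\leq q})$ is contractible for all $q\in Q$, or if $f^{-1}(Q_{\geq q})$ is contractible for all $q\in Q$.
\end{theorem}

The next lemma is the source of both the single spheres and the wedges.

\begin{lemma}
\label{lem:polytope}
Let $\Pi$ be a convex polytope of dimension $k\geq 1$ and let $\varphi\colon P\to\Pi$ be order-preserving. Call $p\in P$ \emph{full} if $\varphi(p)$ is the top face. Suppose that
\begin{itemize}
\item[(i)] $\varphi^{-1}(\Pi_{\leq q})$ is contractible for every proper face $q$, and
\item[(ii)] $\varphi$ restricts to an isomorphism $P_{\leq p}\to\Pi$ for every full $p$.
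\end{itemize}
If there are no full elements, then $\varphi\colon P\to\partial\Pi\cong S^{k-1}$ is a homotopy equivalence. Otherwise $P$ is homotopy equivalent to a wedge of $k$-spheres, indexed by all the full elements but one.
\end{lemma}
\begin{proof}
Let $P'$ consist of the elements which are not full. By (i) and Theorem~\ref{thm:quillen}, the map $\varphi\colon P'\to\partial\Pi$ is a homotopy equivalence. By (ii) the full elements are maximal, and $P$ arises from $P'$ by attaching, for each full $p$, the $k$-ball $P_{\leq p}$ along its boundary $P_{<p}$.

Suppose $p_0$ is full. Since $\varphi$ maps $P_{<p_0}$ isomorphically onto $\partial\Pi$, the inclusion $P_{<p_0}\incl P'$ is a homotopy equivalence. Thus $P'$ deformation retracts onto $P_{<p_0}$, and $P'\cup\{p_0\}$ is contractible. Collapsing this subcomplex to a point preserves the homotopy type of $P$ and turns each remaining ball into a sphere.
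\end{proof}

\subsection*{The circle and its regular polygons}
Let $S^1=\RR/\ZZ$ with the arc-length metric $d$. A \emph{regular $m$-gon}, for $m\geq1$, is a translate of $\{0,\frac1m,\ldots,\frac{m-1}{m}\}$. Put
$$\rho_m=\frac{m-1}{2m},\qquad\text{so that}\qquad \rho_{2l+1}=\frac{l}{2l+1}\quad\text{and}\quad\rho_{l+1}=\frac{l}{2(l+1)}.$$
Since $2\rho_m=1-\frac1m$, we have
\begin{equation}
\label{eq:coset}
\rho_m+\tfrac1m\ZZ\ =\ \{-\rho_m,\ -\rho_m+\tfrac1m,\ \ldots,\ \rho_m\}\pmod 1.
\end{equation}
Hence the largest distance between a point of a regular $m$-gon $\sigma$ and a point of $\sigma+\rho_m$ is $\rho_m$. If $m$ is odd then $\sigma+\rho_m=\sigma$, so $\rho_m$ is the diameter of $\sigma$.

\subsection*{Vietoris--Rips and \v{C}ech complexes}
Fix a scale $r$ and one of the conventions $<$, $\leq$. Points $x,y$ are \emph{close} if $d(x,y)<r$, respectively $d(x,y)\leq r$. Two sets are close if every point of one is close to every point of the other.

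\begin{definition}
Let $X,Y\subseteq S^1$. A nonempty finite set $\sigma\subseteq X$ is a face of $\VR(X;r)$ if it is close to itself, and a face of $\cech(X,Y;r)$ if it is close to some point of $Y$. We set $\cech(X;r)=\cech(X,S^1;r)$.
\end{definition}

The convention is displayed as a subscript only where it matters. At $r=0$ both closed complexes of $S^1$ are discrete sets of cardinality $\mathfrak{c}$, which is the last claim of the main result for $l=0$. From now on $r>0$.

\section{Equal arcs, anchors, and domination}
\label{sect:arcs}

Fix $n\geq2$. We work with two partitions of the circle into half-open arcs,
$$A_i=\big[\tfrac in,\tfrac{i+1}{n}\big)\qquad\text{and}\qquad B_i=A_i+\rho_n\qquad(i\in\ZZ/n).$$
The rotation by $\rho_n$ moves these arcs in a single cycle
\begin{equation}
\label{eq:cycle}
\cdots\mapsto A_i\mapsto B_i\mapsto A_{i-1}\mapsto B_{i-1}\mapsto\cdots.
\end{equation}
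For odd $n$ the two partitions coincide, and only this case is needed for Vietoris--Rips complexes.

By \eqref{eq:coset}, any $A_i$ and $B_j$ lift to intervals $I$ and $I+t$ in $\RR$ with $|t|\leq\rho_n$. The first lemma lets us measure distances between these arcs on the real line.

\begin{lemma}
\label{lem:lift}
Let $I\subseteq\RR$ be a half-open interval of length $\frac1n$ and let $|t|\leq\rho_n$. If $x\in I$ and $y\in I+t$ satisfy $d(x,y)\leq\rho_n$, then $d(x,y)=|x-y|$.
\end{lemma}
\begin{proof}
We have $|x-y|<\rho_n+\frac1n=1-\rho_n$, so the other way around the circle is longer than $\rho_n$.
\end{proof}

The next three lemmas correspond to the three steps in the introduction.

\begin{lemma}
\label{lem:full}
Suppose $\sigma$ meets every $A_i$, $\tau$ meets every $B_i$, and $d(x,y)\leq\rho_n$ for all $x\in\sigma$, $y\in\tau$. Then $\sigma$ is a regular $n$-gon and $\tau=\sigma+\rho_n$.
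\end{lemma}
\begin{proof}
Choose points $\frac in+s_i\in\sigma$ and $\frac in+\rho_n+t_i\in\tau$ with $s_i,t_i\in[0,\frac1n)$. Applied with $t=\rho_n$ to consecutive arcs of \eqref{eq:cycle}, Lemma~\ref{lem:lift} gives $\rho_n+t_i-s_i\leq\rho_n$ and $\rho_n+s_{i-1}-t_i\leq\rho_n$. Therefore
$$s_0\leq t_1\leq s_1\leq t_2\leq\cdots\leq t_n\leq s_n=s_0,$$
and all these numbers are equal. Each of the $2n$ choices is thus determined by the others, so $\sigma$ and $\tau$ have no further points.
\end{proof}

\begin{lemma}
\label{lem:anchors}
Let $X$ be dense in $S^1$ and let $S,T\subseteq\ZZ/n$.
\begin{itemize}
\item[(a)] If $n$ is odd, $r>\rho_{n-2}$, and $S\neq\ZZ/n$, then there are points $a_i\in X\cap A_i$ such that $d(a_i,a_j)<r$ for all $i,j\in S$.
\item[(b)] If $r>\rho_{n-1}$, and $S,T$ are not both equal to $\ZZ/n$, then there are points $a_i\in X\cap A_i$ and $b_j\in B_j$ such that $d(a_i,b_j)<r$ for all $i\in S$, $j\in T$.
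\end{itemize}
\end{lemma}
\begin{proof}
The inequalities are strict and $X$ is dense, so it is enough to find such points in the closures of the arcs, disregarding $X$. Let $1\leq m<n$ and let $\sigma$ be the regular $m$-gon through $0$. A closed arc of length $\frac1n$ contains at most one vertex of a regular $m$-gon. Hence $\sigma+\rho_m$ meets at least $m$ of the arcs $\overline{B_j}$, while $\sigma$ meets at least $m+1$ of the arcs $\overline{A_i}$, because $0$ lies in two of them.

For (a) take $m=n-2$. Then $\sigma$ has diameter $\rho_m<r$ and misses at most one $\overline{A_i}$. For (b) take $m=n-1$. Then $\sigma$ meets every $\overline{A_i}$, the polygon $\sigma+\rho_m$ misses at most one $\overline{B_j}$, and all distances between the two polygons are at most $\rho_m<r$. In both cases, by \eqref{eq:cycle}, a rotation by a multiple of $\rho_n$ moves the missed arc to any prescribed arc; in (b) this may exchange the roles of the two polygons.
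\end{proof}

We call the points provided by Lemma~\ref{lem:anchors} \emph{anchors}.

\begin{example}
Let $n=5$ and $r>\frac13$. The triangle $\{0,\frac13,\frac23\}$ meets $\overline{A_4}$, $\overline{A_0}$, $\overline{A_1}$ and $\overline{A_3}$. Splitting the vertex $0$ into two nearby points gives anchors in all arcs except $A_2$.
\end{example}

A point which is farthest from its anchor can take a small step towards it without losing any neighbors.

\begin{lemma}
\label{lem:step}
Let $r\leq\rho_n$ and $\varepsilon>0$. Let $a,x$ lie in an arc of one partition and $b,y$ in an arc of the other, with
$$d(a,b)<r-\varepsilon,\qquad d(x,y)\leq r,\qquad d(y,b)\leq d(x,a).$$
If $x'$ lies on the closed subarc between $a$ and $x$, and $0<d(x,x')\leq\varepsilon$, then $d(x',y)<r$.
\end{lemma}
\begin{proof}
Lift the two arcs to $\RR$ as above. By Lemma~\ref{lem:lift}, and because each arc has length at most $\frac12$, all distances in the hypotheses become distances in $\RR$. After a reflection we may assume $a\leq x'<x$. Then
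$$x'-y<x-y\leq r\qquad\text{and}\qquad y-x'\leq(b+x-a)-(x-\varepsilon)=b-a+\varepsilon<r,$$
so $d(x',y)\leq|x'-y|<r$.
\end{proof}

We will take such steps inside finite sets of the following kind.

\begin{definition}
Let $Z$ be a dense subset of a union of arcs from one partition, containing a chosen anchor in each of these arcs. The \emph{height} of a point of $Z$ is its distance to the anchor of its arc. A finite set $F\subseteq Z$ is \emph{$\varepsilon$-fine} if it contains the anchors and, within each arc, consecutive points of $F$ are at most $\varepsilon$ apart. If $x\in F$ is not an anchor, then $x'$ denotes the next point of $F$ in its arc in the direction of the anchor.
\end{definition}

By density, every finite subset of $Z$ lies in an $\varepsilon$-fine set. If $F$ is $\varepsilon$-fine and a non-anchor $x$ has the greatest height in $F$, then $x$ is the first or last point of $F$ in its arc, so $F\setminus x$ is again $\varepsilon$-fine.

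\section{Vietoris--Rips complexes}
\label{sect:vr}

In this section $n\geq3$ is odd, $\rho_{n-2}<r\leq\rho_n$, and $X$ is dense in $S^1$. For $S\subseteq\ZZ/n$ put $X_S=X\cap\bigcup_{i\in S}A_i$.

\begin{proposition}
\label{prop:vr}
If $\emptyset\neq S\subsetneq\ZZ/n$, then $\VR(X_S;r)$ is contractible.
\end{proposition}
\begin{proof}
Take anchors from Lemma~\ref{lem:anchors}(a), and $\varepsilon>0$ with $d(a_i,a_j)<r-\varepsilon$ for all $i,j\in S$. By (F2) it suffices to show that $\VR(F;r)$ is contractible for each $\varepsilon$-fine set $F\subseteq X_S$. We use induction on $|F|$.

If $F$ consists of the anchors, then $\VR(F;r)$ is a simplex. Otherwise let $x\in F$ have the greatest height. The two partitions coincide, so Lemma~\ref{lem:step} shows that every $y\in F$ close to $x$, including $x$ itself, is close to $x'$. The link of $x$ is therefore a cone with apex $x'$, and (F1) gives $\VR(F;r)\simeq\VR(F\setminus x;r)$.
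\end{proof}

Let $\Delta^{n-1}$ be the simplex with vertex set $\ZZ/n$, and define
$$\varphi\colon\VR(X;r)\to\Delta^{n-1},\qquad\varphi(\sigma)=\{i:\sigma\cap A_i\neq\emptyset\}.$$

\begin{theorem}
\label{thm:vr}
Let $n\geq 3$ be odd and let $X$ be dense in $S^1$.
\begin{itemize}
\item[(a)] The complexes $\VR_<(X;r)$ for $\rho_{n-2}<r\leq\rho_n$, and $\VR_\leq(X;r)$ for $\rho_{n-2}<r<\rho_n$, are homotopy equivalent to $S^{n-2}$. All inclusions among them are homotopy equivalences.
\item[(b)] $\VR_\leq(S^1;\rho_n)\simeq\bigvee^{\mathfrak{c}}S^{n-1}$.
\end{itemize}
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:polytope} to $\varphi$. Condition (i) is Proposition~\ref{prop:vr}. By Lemma~\ref{lem:full} with $\tau=\sigma$, a full face $\sigma$ is a regular $n$-gon. It has exactly one vertex in each arc, which gives (ii).

A regular $n$-gon has diameter $\rho_n$, so in (a) there are no full faces and $\varphi$ is a homotopy equivalence onto $\partial\Delta^{n-1}$. The inclusions commute with $\varphi$, so they are homotopy equivalences too. In (b) all the regular $n$-gons are full faces, and there are $\mathfrak{c}$ of them.
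\end{proof}

Taking $n=2l+3$ in (a) and $n=2l+1$ in (b) proves the Vietoris--Rips half of the main result.

\section{\v{C}ech complexes}
\label{sect:cech}

To treat \v{C}ech complexes in the same way, we record a face together with some of the points that witness it. For $X,Y\subseteq S^1$ let $P(X,Y;r)$ be the poset of pairs $(\sigma,\tau)$ of nonempty finite sets $\sigma\subseteq X$, $\tau\subseteq Y$ which are close to each other, ordered by inclusion in both coordinates. The next lemma and its proof are well known; compare \cite{Dowker,BK,BS}.

\begin{lemma}
\label{lem:dowker}
The projection $P(X,Y;r)\to\cech(X,Y;r)$, $(\sigma,\tau)\mapsto\sigma$, is a homotopy equivalence. By symmetry we also have $P(X,Y;r)\simeq\cech(Y,X;r)$.
\end{lemma}
\begin{proof}
Fix a face $\sigma_0$. By (F3), the retraction $(\sigma,\tau)\mapsto(\sigma_0,\tau)$ is a homotopy equivalence from the poset of pairs with $\sigma\supseteq\sigma_0$ to the poset of pairs with $\sigma=\sigma_0$. The latter is the full simplex on the nonempty set of points of $Y$ close to $\sigma_0$, so it is contractible. Now apply Theorem~\ref{thm:quillen}.
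\end{proof}

Let $n\geq2$ have either parity, let $\rho_{n-1}<r\leq\rho_n$, and let $X$ be dense in $S^1$. Define $X_S$ as before and put $B_T=\bigcup_{j\in T}B_j$.

\begin{proposition}
\label{prop:cech}
If $S,T\subseteq\ZZ/n$ are nonempty and not both equal to $\ZZ/n$, then $P(X_S,B_T;r)$ is contractible.
\end{proposition}
\begin{proof}
Take anchors from Lemma~\ref{lem:anchors}(b), and $\varepsilon>0$ with $d(a_i,b_j)<r-\varepsilon$ for all $i\in S$, $j\in T$. By (F2) it suffices to show that $P(F,G;r)$ is contractible for all $\varepsilon$-fine sets $F\subseteq X_S$ and $G\subseteq B_T$. We use induction on $|F|+|G|$.

If both sets consist of anchors, then $P(F,G;r)\simeq\cech(F,G;r)$, which is a simplex. Otherwise let $x$ have the greatest height in the disjoint union of $F$ and $G$. Say $x\in G$; the other case is symmetric. By Lemma~\ref{lem:step}, every point of $F$ close to $x$ is close to $x'\in G$. Hence
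$$P(F,G;r)\simeq\cech(F,G;r)=\cech(F,G\setminus x;r)\simeq P(F,G\setminus x;r),$$
which completes the induction.
\end{proof}

The faces of the $(2n-2)$-dimensional polytope $\Delta^{n-1}\times\Delta^{n-1}$ are the pairs $(S,T)$ of nonempty subsets of $\ZZ/n$. Define
$$\psi\colon P(X,S^1;r)\to\Delta^{n-1}\times\Delta^{n-1},\qquad
\psi(\sigma,\tau)=\big(\{i:\sigma\cap A_i\neq\emptyset\},\ \{j:\tau\cap B_j\neq\emptyset\}\big).$$

\begin{theorem}
\label{thm:cech}
Let $n\geq2$ and let $X$ be dense in $S^1$.
\begin{itemize}
\item[(a)] The complexes $\cech_<(X;r)$ for $\rho_{n-1}<r\leq\rho_n$, and $\cech_\leq(X;r)$ for $\rho_{n-1}<r<\rho_n$, are homotopy equivalent to $S^{2n-3}$. All inclusions among them are homotopy equivalences.
\item[(b)] $\cech_\leq(S^1;\rho_n)\simeq\bigvee^{\mathfrak{c}}S^{2n-2}$.
\end{itemize}
\end{theorem}
\begin{proof}
The projections in Lemma~\ref{lem:dowker} commute with the inclusions, so we may replace $\cech(X;r)$ by $P(X,S^1;r)$. We apply Lemma~\ref{lem:polytope} to $\psi$. Condition (i) is Proposition~\ref{prop:cech}. By Lemma~\ref{lem:full}, a full element has the form $(\sigma,\sigma+\rho_n)$ with $\sigma$ a regular $n$-gon, which gives (ii).

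The largest distance between $\sigma$ and $\sigma+\rho_n$ is $\rho_n$. So in (a) there are no full elements, and $\psi$ is a homotopy equivalence onto $\partial(\Delta^{n-1}\times\Delta^{n-1})$. The inclusions commute with $\psi$, so they are homotopy equivalences too. In (b) each of the $\mathfrak{c}$ regular $n$-gons gives a full element.
\end{proof}

Taking $n=l+2$ in (a) and $n=l+1$ in (b) completes the proof of the main result.

\section{Concluding remarks}

Density of $X$ was used only to place finitely many anchors and to build $\varepsilon$-fine sets. For a given $r$, the proofs therefore apply to any set $X$, finite or not, which meets every arc of some sufficiently small length depending on $r$. For such a set, Lemma~\ref{lem:polytope} also describes the closed complexes at the scale $\rho_n$. They keep the homotopy type of the odd sphere if $X$ contains no regular $n$-gon. Otherwise they are wedges of even-dimensional spheres, indexed by all the regular $n$-gons in $X$ but one.

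A sparse subset of the circle need not contain anchors. Our argument does not replace the winding fraction in the further results of \cite{AA} on arbitrary subsets and random samples.

\end{document}
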